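# A single maximum principle for fully nonlinear parabolic equations on compact hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Gentili and Zhang on long-time existence and convergence of concave flows of the quaternionic Hessian. One test function, linear in each of its three terms, yields the estimates of orders zero, one and two together. The proof works on every compact hyperkähler manifold, flat or not, and dispenses with one of the three structural hypotheses. We also correct the boundary hypothesis of the original statements, which is insufficient as printed.

## 1. The theorem

### Setting

Let $(M,g,I,J,K)$ be a compact connected hyperkähler manifold of real dimension $4n$. Let $\mathcal H$ be the bundle of symmetric endomorphisms of $TM$ commuting with $I,J,K$, with inner product $\langle A,B\rangle=\operatorname{tr}AB$. The orthogonal projection of symmetric endomorphisms onto $\mathcal H$ is

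$$\pi(S)=\tfrac14(S-ISI-JSJ-KSK).$$

It is parallel and preserves the trace. Every $A\in\mathcal H$ can be written as $\sum_{i=1}^n\lambda_iP_i$, where the $P_i$ project onto orthogonal quaternionic lines. We write $\lambda(A)=(\lambda_1\ge\dots\ge\lambda_n)$.

Fix a smooth section $\chi$ of $\mathcal H$ and put

$$A[u]=\chi+\pi(\nabla^2u).$$

This is the endomorphism associated in [GZ] with the q-real form $\Omega+\partial\partial_Ju$.

Let $\Gamma\subsetneq\mathbb R^n$ be an open symmetric convex cone containing the positive orthant. Then $\sum\lambda_i>0$ on $\Gamma$. Let $f:\Gamma\to\mathbb R$ be smooth, symmetric and concave, with all $\partial f/\partial\lambda_i>0$, and put

$$\sigma=\sup_{\lambda_0\in\partial\Gamma}\ \limsup_{\lambda\to\lambda_0}f(\lambda).$$

We call $f$ *unbounded* if $f(\lambda+s\mathbf e_i)\to\infty$ as $s\to\infty$, for all $\lambda\in\Gamma$.

An element $A\in\mathcal H$ is *admissible* if $\lambda(A)\in\Gamma$, and a function $u$ is admissible if $A[u]$ is. As is standard for functions of eigenvalues, the admissible elements of a fibre form a convex set. On it $F(A)=f(\lambda(A))$ is smooth and concave, with positive definite gradient.

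Given $h\in C^\infty(M)$ and a smooth admissible $\varphi_0$, let $\varphi$ be the maximal smooth admissible solution, defined on $M\times[0,T)$, of

$$\partial_t\varphi=F(A[\varphi])-h,\qquad \varphi(\cdot,0)=\varphi_0.\tag{1}$$

Write $\psi_0=F(A[\varphi_0])-h$, and let $\tilde\varphi$ be $\varphi$ minus its mean over $M$.

Following [PT, GZ], a *subsolution* is an admissible function $\underline\varphi$ on $M\times[0,T)$, with $\nabla^2\underline\varphi$ and $\partial_t\underline\varphi$ bounded, for which there are $\delta,R>0$ such that

$$f(\lambda(A[\underline\varphi])+\mu)-\partial_t\underline\varphi+\tau=h,\quad \min_i\mu_i>-\delta,\quad\tau>-\delta\quad\Longrightarrow\quad|\mu|+|\tau|<R.\tag{2}$$

For $C^{1,1}$ functions these conditions are read almost everywhere. The subsolutions of [GZ] have finite $C^{1,1}$ norm, so they are also bounded.

**Theorem.** *Assume one of the following.*

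- **(U)** *$f$ is unbounded.*
- **(i)** *There is a subsolution with $\partial_t\underline\varphi\ge\max_M\psi_0$.*
- **(ii)** *There are a bounded subsolution, a non-increasing $C^1$ function $\Phi(t)$ and a constant $c>0$ such that, for all $t$,*
$$\max_M(\varphi-\underline\varphi-\Phi)\ge0,\qquad \max_M(\varphi-\Phi)\le-c\min_M(\varphi-\Phi)+c.$$

*Then:*

**(a)** *$|\tilde\varphi|+|\nabla\varphi|+|A[\varphi]|$ is bounded on $M\times[0,T)$.*

**(b)** *If $\lambda(A[\varphi])$ stays at a positive distance from $\partial\Gamma$, then $T=\infty$ and $\tilde\varphi$ converges in $C^\infty$ to an admissible solution of $F(A[\varphi_\infty])=h+b$, for some $b\in\mathbb R$.*

**(c)** *The hypothesis of (b) holds whenever*
$$\sigma<\min_Mh+\min_M\psi_0,\tag{3}$$
*and in particular whenever $f\to-\infty$ at $\partial\Gamma$.*

For flat $M$, case (U) is Theorem 1 of [GZ], and cases (i) and (ii) are its Theorem 4, with one necessary correction. In place of (3), [GZ] assumes only $\sigma<\min h$. Under that assumption both theorems are false, as Section 6 shows.

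The hypothesis of (b) is clearly necessary for its conclusion. So the Theorem gives the conclusion of [GZ] in every instance in which it is true. The two main applications in [GZ], the quaternionic Hessian flow and the $(n-1)$-plurisubharmonic flow, have $f$ unbounded and $\sigma=-\infty$. They therefore converge on every compact hyperkähler manifold.

### Previous work

Phong and Tô [PT] proved the Hermitian analogue, building on Guan [Gu] and Székelyhidi [Sz]. Convergence of the quaternionic Monge–Ampère flow was proved on flat hyperkähler manifolds in [BGV1, Z]. It was extended to all compact hyperkähler manifolds in [BGV2], following the elliptic theorem of Dinew and Sroka [DS]. See [FXZ] for a flow of $(n-1)$-plurisubharmonic type.

For general $f$, the only proof I know is that of [GZ], which requires flatness. Gentili and Vezzoni [GV1] obtained the elliptic estimates without flatness, using the same scheme and test function as [GZ]. In [GV2] they gave a simpler second-order estimate with a linear test function. That argument is specific to the determinant and takes the $C^0$ estimate as input.

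### What is new

| Step | In [GZ] | Here |
|---|---|---|
| $C^0$ estimate | Elliptic and parabolic Alexandrov–Bakelman–Pucci arguments, with a comparison of real and Moore determinants | No separate argument |
| Use of the subsolution | A dichotomy lemma and a case analysis | Two tangent-plane inequalities |
| Second-order estimate | A nonlinear test function, perturbed eigenvalues, and absorption of third-order terms | A linear test function, with no third-order terms to absorb |
| Convergence | Li–Yau and Harnack inequalities | The strong maximum principle |

The main point is that a linear test function gives an inequality $|\Delta u|\le Cu$ for a positive function $u$, *before* any $C^0$ bound is known. This inequality controls the oscillation and the gradient.

We use neither flatness nor hypothesis C3 of [GZ], which requires $f(s\lambda)\to\sup f$ as $s\to\infty$.

Several ingredients have precedents. Deducing a $C^0$ bound from a pointwise second-order bound goes back to Yau [Y]; see also [W, TW]. Gradient terms in the test function are used in [CW, HMW, Gu]. The curvature identity (5) below appears in [BGV2, GV2], and a form of (7) appears in [GV1].

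Besides short-time existence, we quote only linear theory: maximum principles, positivity of the heat kernel, $W^{2,p}$ and Schauder estimates, and the Krylov–Safonov weak Harnack inequality.

## 2. Two differential inequalities

Write $A=A[\varphi]$. Let $a\in\mathcal H$ be the gradient of $F$ at $A$, and let $a_{\min}>0$ be its least eigenvalue. Using orthonormal frames and the summation convention, put

$$L=a^{ij}\nabla_i\nabla_j-\partial_t,\qquad \mathcal T=1+\operatorname{tr}a.$$

Note that $\langle a,\pi S\rangle=\langle a,S\rangle$ for symmetric $S$. Constants $C$ depend only on the data, never on time.

Differentiating (1) in $t$ gives $L(\partial_t\varphi)=0$. By the maximum principle,

$$\min\psi_0\le\partial_t\varphi\le\max\psi_0.\tag{4}$$

**Lemma 1.** *There is a constant $C_1$ such that*

$$LA\ge-C_1\mathcal T\,\mathrm{Id},\qquad L|\nabla\varphi|^2\ge2a_{\min}|\nabla^2\varphi|^2-C_1\mathcal T|\nabla\varphi|.$$

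*Proof.* We first show that the derivatives we need commute. This step is unnecessary if $M$ is flat.

The curvature $\mathrm{Rm}(X,Y)$ commutes with $I,J,K$, and $\mathrm{Rm}(JX,JY)=\mathrm{Rm}(X,Y)$. Applying $I$ to the Bianchi identity for $X,e,Ie$ gives

$$\mathrm{Rm}(X,e)e+\mathrm{Rm}(X,Ie)Ie=I\,\mathrm{Rm}(e,Ie)X.$$

The right side changes sign when $e$ is replaced by $Je$. Hence the trace of $\mathrm{Rm}(X,\cdot)\,\cdot$ over every quaternionic line vanishes, and so

$$B^{ij}\,\mathrm{Rm}(X,e_i)e_j=0\qquad(B\in\mathcal H).\tag{5}$$

By the Ricci identity and the symmetry of $\nabla^2\varphi$,

$$B^{ij}\nabla_k\nabla_i\nabla_j\varphi=B^{ij}\nabla_i\nabla_j\nabla_k\varphi\qquad(B\in\mathcal H).\tag{6}$$

Since $\mathcal H$ is parallel, (6) may be differentiated covariantly. For $P\in\mathcal H$ we obtain

$$\begin{aligned}a^{ij}P^{kl}\nabla_k\nabla_l\nabla_i\nabla_j\varphi&=a^{ij}P^{kl}\nabla_k\nabla_i\nabla_j\nabla_l\varphi\\&=a^{ij}P^{kl}\nabla_i\nabla_k\nabla_l\nabla_j\varphi=a^{ij}P^{kl}\nabla_i\nabla_j\nabla_k\nabla_l\varphi.\end{aligned}\tag{7}$$

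The outer equalities follow from (6). In the middle one, the two curvature terms contain $\mathrm{Rm}(e_k,e_i)e_j$ and $\mathrm{Rm}(e_k,e_i)e_l$, and both vanish by (5).

Now differentiate (1), noting that $F$ is invariant under parallel transport. One derivative and (6) give

$$L\nabla_k\varphi=\nabla_kh-\langle a,\nabla_k\chi\rangle.$$

The right side is $O(\mathcal T)$, and the second inequality of the lemma follows.

For the first, let $P$ project onto the quaternionic line through a unit vector $e$. Two derivatives, the concavity of $F$, and (7) give

$$\langle P,\partial_tA\rangle=P^{kl}\nabla_k\nabla_l(F(A)-h)\le P^{kl}\langle a,\nabla_k\nabla_lA\rangle+C\le\langle P,a^{ij}\nabla_i\nabla_jA\rangle+C\mathcal T.$$

Since $\langle P,LA\rangle=4g((LA)e,e)$, this is the claim. ∎

## 3. A barrier

The next lemma is the only place where (U), (i) or (ii) is used.

**Lemma 2.** *There are a function $v$ on $M\times[0,T)$ and constants $\kappa,C_2>0$ such that*

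$$-Lv\ge\kappa\mathcal T-C_2a_{\min},\qquad|\Delta v|\le C(1+|A|),\tag{8}$$

$$\min_Mv(\cdot,t)\le C,\qquad\max_Mv(\cdot,t)\ge-C\qquad\text{for all }t.\tag{9}$$

*Proof.* **Step 1.** We claim that there are $s,\delta>0$ such that

$$F(A[\underline\varphi]+sP)\ge h+\partial_t\underline\varphi+\delta\tag{10}$$

for every projection $P$ onto a quaternionic line. In case (U) we take $\underline\varphi=\varphi_0+t\max\psi_0$.

The vector $\mu=\lambda(A[\underline\varphi]+sP)-\lambda(A[\underline\varphi])$ has non-negative entries with sum $s$, so one entry is at least $s/n$. In cases (i) and (ii), (2) therefore gives (10) with $s=nR$.

In case (U), the left side of (10) is at least $\min_if(\lambda(A[\varphi_0])+\frac sn\mathbf e_i)$. This increases to $\infty$ with $s$, uniformly on $M$ by Dini's theorem. So (10) holds for large $s$.

Decreasing $\delta$, we may also assume that $A[\varphi_0]-\delta\,\mathrm{Id}$ is admissible.

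**Step 2.** Fix $x_*\in M$. In cases (U) and (i), define $\Phi(t)=(\varphi-\underline\varphi)(x_*,t)$, which is non-increasing by (4). In all cases put

$$v_1=\varphi-\underline\varphi-\Phi,\qquad v_2=\varphi-\varphi_0-\underline\varphi(x_*,t)-\Phi.$$

Then $v_1$ satisfies (9). In cases (U) and (i) this holds because $v_1(x_*,t)=0$. In case (ii), the first hypothesis says that $\max_Mv_1\ge0$. The second gives $\min_M(\varphi-\Phi)\le c/(1+c)$, hence $\min_Mv_1\le C$.

Moreover $v_2-v_1$ is bounded, because the bound on $\nabla^2\underline\varphi$ bounds the oscillation of $\underline\varphi(\cdot,t)$.

**Step 3.** By concavity, every admissible $B$ satisfies

$$\langle a,B-A\rangle\ge F(B)-F(A)=F(B)-h-\partial_t\varphi.$$

First take $B=A[\underline\varphi]+sP$, where $P$ projects onto a quaternionic line on which $a=a_{\min}$. Then take $B=A[\varphi_0]-\delta\,\mathrm{Id}$. Using (10), $\Phi'\le0$ and $\partial_t\underline\varphi\le C$, we get

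$$-Lv_1\ge\delta-4s\,a_{\min},\qquad-Lv_2\ge\delta\operatorname{tr}a-C_0$$

for some $C_0>0$. The function $v=v_1+\frac{\delta}{2C_0}v_2$ has the required properties. ∎

**Remarks on the subsolution.**

1. If $v$ is not smooth, (8) holds almost everywhere. Its coefficients and right sides are continuous, and $\nabla^2v$ and $\partial_tv$ are locally bounded. So on any $M\times[0,T']$ with $T'<T$, mollifying in charts and gluing by a partition of unity preserves (8) and (9) up to an arbitrarily small error. After halving $\kappa$ and adding $1$ to $C$, we may assume that $v$ is smooth there.

2. Admissibility of $\underline\varphi$ is explicit in [PT] and tacit in [GZ]. We use it only to know that $A[\underline\varphi]+sP$ is admissible. This is automatic from (2) when $h+\partial_t\underline\varphi\ge\sigma$. Otherwise the ray $A[\underline\varphi]+sP+r\,\mathrm{Id}$, $r\ge0$, would enter the admissible cone with $F\ge h+\partial_t\underline\varphi+\delta>\sigma$.

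## 4. The a priori estimate: proof of (a) and (c)

Fix $T'<T$ and work on $M\times[0,T']$. No constant will depend on $T'$. Put

$$N=1+\max|\nabla\varphi|,\qquad m=\min v,\qquad\beta=2C_1/\kappa.$$

For unit tangent vectors $e$, consider

$$Q=g(Ae,e)+N^{-4/3}|\nabla\varphi|^2-\beta v.$$

Suppose $Q$ attains its maximum at $(x_0,e,t_0)$ with $t_0>0$. Extend $e$ by parallel transport along the geodesics from $x_0$, so that $L\,g(Ae,e)=g((LA)e,e)$ at $(x_0,t_0)$. Since $N^{-4/3}|\nabla\varphi|\le1$, Lemmas 1 and 2 give

$$0\ge LQ\ge(\beta\kappa-2C_1)\mathcal T+a_{\min}\bigl(2N^{-4/3}|\nabla^2\varphi|^2-\beta C_2\bigr).$$

The first term is zero and $a_{\min}>0$. Hence $|\nabla^2\varphi|\le CN^{2/3}$ at the maximum point. This also holds, trivially, if $t_0=0$.

Thus $Q\le CN^{2/3}-\beta m$ everywhere. Since $\operatorname{tr}A>0$, the largest eigenvalue of $A$ controls $|A|$. Therefore

$$|A|\le Cu,\qquad\text{where }u=v-m+N^{2/3}\ge1.\tag{11}$$

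By (8), $|\Delta u|\le C_3u$. This implies the Harnack inequality

$$\max_Mu(\cdot,t)\le C\min_Mu(\cdot,t)\qquad\text{for each }t.\tag{12}$$

To see this, fix $t$ and let $u_s=e^{s\Delta}u$. Then $|\partial_su_s|=|e^{s\Delta}\Delta u|\le C_3u_s$, so $e^{-C_3}u\le u_1\le e^{C_3}u$. Also $\max u_1\le C\min u_1$, since the heat kernel at time $1$ lies between two positive constants.

We apply (12) twice. At a time when $v$ attains the value $m$, we have $\min_Mu=N^{2/3}$, while $\max_Mu\ge-C-m$ by (9). Hence $-m\le CN^{2/3}$.

At an arbitrary time, (9) now gives

$$\min_Mu\le C-m+N^{2/3}\le CN^{2/3}.$$

So $u\le CN^{2/3}$ everywhere, and $|A|\le CN^{2/3}$ by (11).

Finally, $\|\nabla w\|_\infty\le C\|\Delta w\|_\infty$ for every smooth $w$ on $M$, by the $W^{2,p}$ estimate with $p>4n$. Since $\Delta\varphi=\operatorname{tr}(A-\chi)$, we conclude that

$$N\le CN^{2/3}.$$

Thus $N$ is bounded, and so are $|A|$ and $|\tilde\varphi|\le N\operatorname{diam}M$. This proves (a).

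Under (3), inequality (4) gives $f(\lambda(A))\ge\min h+\min\psi_0>\sigma$. The bounded set of values of $\lambda(A)$ therefore has no accumulation point on $\partial\Gamma$. This proves (c). ∎

## 5. Regularity and convergence: proof of (b)

By (a) and the hypothesis of (b), $\lambda(A)$ stays in a compact subset of $\Gamma$. So $L$ is uniformly parabolic, and the rest of the proof is classical.

### Hölder continuity of $A$

This step is the Evans–Krylov argument [E, K]. We include it so that no nonlinear estimate is quoted.

Work in a coordinate chart near $(x_0,t_0)$, with $t_0\ge t_1:=\frac14\min(1,T)$. For small $r$, let

$$D_r=B_r(x_0)\times(t_0-r^2,t_0],\qquad D_r^-=B_r(x_0)\times(t_0-5r^2,t_0-4r^2].$$

The weak Harnack inequality [Li, Theorem 7.37] provides uniform $p,C>0$ with the following property. If $U\ge0$ and $LU\le\ell$ on $D_{4r}$, for a constant $\ell\ge0$, then

$$\Bigl(\frac1{|D_r^-|}\int_{D_r^-}U^p\Bigr)^{1/p}\le C\bigl(\inf_{D_r}U+\ell r^2\bigr).\tag{13}$$

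Trivialize $TM$ by a quaternionic orthonormal frame. Let $\Lambda=\sup(1+\operatorname{tr}a/a_{\min})$ and $\eta=1/(4\Lambda)$. Choose a finite $\eta$-net $\{\xi_k\}_{k\ge1}$ of the unit sphere of $\mathbb R^{4n}$, and put

$$w_0=-F(A)=-\partial_t\varphi-h,\qquad w_k=g(A\xi_k,\xi_k),\qquad\omega(r)=\sum_{k\ge0}\operatorname{osc}_{D_r}w_k.$$

Let $q=|A+c_0\mathrm{Id}|^2$, with the constant $c_0$ chosen so that $A+c_0\mathrm{Id}\ge0$. Lemma 1 and $L(\partial_t\varphi)=0$ give

$$Lw_k\ge-C(1+|\nabla A|),\qquad Lq\ge C^{-1}|\nabla A|^2-C.$$

Hence $L(w_k+rq)\ge-C/r$ for all $k\ge0$.

Set $E=\omega(4r)-\omega(r)+r$ and

$$U_k=\sup_{D_{4r}}(w_k+rq)-(w_k+rq).$$

Since $q$ is bounded, $\inf_{D_r}U_k\le CE$. By (13), the mean of $\sum_kU_k^p$ over $D_r^-$ is at most $CE^p$. So there is a single point $z\in D_r^-$ such that

$$w_k(y)-w_k(z)\le CE\qquad\text{for all }k\ge0\text{ and }y\in D_{4r}.$$

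Let $S=A(y)-A(z)$, with operator norm $\|S\|$. The inequalities for $k\ge1$ give $S\le\rho\,\mathrm{Id}$, where $\rho=CE+2\eta\|S\|$. The inequality for $k=0$ and concavity give $\langle a(z),S\rangle\ge-CE$. With $a=a(z)$, it follows that

$$a_{\min}\|\rho\,\mathrm{Id}-S\|\le\langle a,\rho\,\mathrm{Id}-S\rangle\le\rho\operatorname{tr}a+CE.$$

Thus $\|S\|\le\Lambda\rho+CE\le\frac12\|S\|+CE$, and the oscillation of $A$ on $D_{4r}$ is at most $CE$.

In particular $\omega(4r)\le CE$, that is,

$$\omega(r)\le(1-C^{-1})\,\omega(4r)+r.$$

Iteration gives $\omega(r)\le Cr^\alpha$ for some $\alpha\in(0,1)$. Hence $E\le Cr^\alpha$, and $A$ is uniformly $C^{\alpha,\alpha/2}$ for $t\ge t_1$.

### Long-time existence

The equation

$$L\varphi=\langle a,A-\chi\rangle-F(A)+h$$

now has uniformly Hölder coefficients and right side. Interior Schauder estimates for $\varphi-\varphi(x_0,t_0)$ give uniform $C^{2+\alpha,1+\alpha/2}$ bounds. Differentiating (1) and repeating, we bound all derivatives of $\varphi$ of positive order, uniformly for $t\ge2t_1$.

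If $T$ were finite, $\varphi(\cdot,t)$ would converge smoothly to an admissible function as $t\to T$. Short-time existence would then extend the flow. So $T=\infty$.

### Convergence

Let $\psi=\partial_t\varphi$. Since $L\psi=0$, the function $\max_M\psi$ is non-increasing and $\min_M\psi$ is non-decreasing. Let $\theta(t)$ be their difference. We claim that there is $\gamma<1$ such that

$$\theta(t+1)\le\gamma\,\theta(t)\qquad\text{for all }t\ge1.$$

Otherwise there are $s_j\ge1$ with $\theta(s_j)>0$ and $\theta(s_j+1)/\theta(s_j)\to1$. The functions

$$\frac{\psi(x,s_j+t)-\min_M\psi(\cdot,s_j)}{\theta(s_j)},\qquad0\le t\le1,$$

take values in $[0,1]$. They solve uniformly parabolic linear equations whose coefficients are bounded in $C^\infty$. By Schauder estimates, a subsequence converges on $M\times[\frac12,1]$ to a solution of such an equation. The limit takes values in $[0,1]$ and attains both $0$ and $1$ at $t=1$. This contradicts the strong maximum principle.

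Thus $\theta$ decays exponentially, and $\psi$ converges uniformly to a constant $b$. Since $|\partial_t\tilde\varphi|\le\theta$, the function $\tilde\varphi$ converges uniformly to some $\varphi_\infty$. The derivative bounds upgrade this to convergence in $C^\infty$.

The limit is admissible because $\lambda(A)$ stays in a compact subset of $\Gamma$. Letting $t\to\infty$ in (1) gives $F(A[\varphi_\infty])=h+b$. ∎

## 6. Why $\sigma<\min h$ is not enough

Let $n\ge2$ and $M=\mathbb H^n/(2\pi\mathbb Z)^{4n}$, and let $x_1$ be a real coordinate. Let $\Gamma$ be the positive orthant and $G=(\lambda_1\cdots\lambda_n)^{1/n}$. Take

$$\chi=\tfrac15\mathrm{Id},\qquad h=\tfrac12+\tfrac14\cos x_1,\qquad\varphi_0=0,\qquad f=G\ \text{ or }\ f=\frac G{1+G}.$$

Both choices satisfy hypotheses C1–C3 of [GZ], with $\sigma=0<\min h$.

The first choice is unbounded. The second is bounded, and $\underline\varphi=0$ is a subsolution with $\delta=\frac1{10}$. Indeed, the conditions $\lambda_i>\frac1{10}$ and $f(\lambda)<\frac34+\frac1{10}$ bound $\lambda$, and $\tau=h-f$ is bounded. Condition (i) holds because $\psi_0<0$.

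Suppose that an admissible $u$ solved $F(A[u])=h+b$. Since $f>0$, we would have $b>-\frac14$, so the mean of $h+b$ would exceed $\frac14$. But the arithmetic–geometric mean inequality gives

$$F(A[u])\le G(\lambda(A[u]))\le\frac15+\frac{\Delta u}{4n},$$

and the right side has mean $\frac15$. So the limit equation has no admissible solution for any $b$.

Along the flow, $F(A[\varphi])$ equals $h+\partial_t\varphi$, so it is this quantity that must stay above $\sigma$. Condition (3) ensures that it does.
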